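\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage{hyperref}
\usepackage[margin=1.90cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\conj}{\mathrm{conj}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\medskip\noindent\textsc{\underline{Step #1}}: \textit{#2}\par\medskip}

\title[Hessian estimates under a lower Ricci bound]{Pointwise Hessian estimates, Lipschitz harmonic coordinates and cut-off functions under a lower Ricci bound}
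\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise Schauder estimate on Riemannian manifolds which assumes only a lower bound on the Ricci curvature. The regularity of the metric is replaced by one explicit and optimal weight: a Dini integral of the volume deficit of the balls centered at the given point. We show that a lower bound on the injectivity radius makes this weight bounded. It follows that lower bounds on the Ricci curvature and on the injectivity radius make the metric uniformly Lipschitz in harmonic coordinates. This is the sharp endpoint of the theorem of Anderson and Cheeger. We also construct distance-like functions with controlled Hessian, and Hessian cut-off functions, without any upper curvature bound. Applications concern the density of $C^\infty_c$ in $W^{2,p}$, the Omori-Yau maximum principle for the Hessian, martingale completeness and the heat semigroup.
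\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(M^m,g)$, $m\ge2$, be a complete connected Riemannian manifold without boundary. Fix $o\in M$ and set $r(x)\doteq d(x,o)$. A lower Ricci bound controls the gradient of harmonic functions, \cite{CY}, and provides distance-like functions and cut-off functions with controlled gradient and Laplacian, \cite{CC,BS}. The density problem for $W^{2,p}(M)$ and Omori's maximum principle call instead for a control on the whole Hessian. This leads to the following

\begin{problem}\label{Pb}
What must be added to a lower Ricci bound in order to control pointwise the Hessian of solutions of the Poisson equation, and hence the Hessian of distance-like and cut-off functions?
\end{problem}

Let $\chi_n\in C^\infty_c(M,[0,1])$ be eventually equal to $1$ on each compact set. As in \cite{GP,IRV}, the $\chi_n$ are \emph{Hessian cut-off functions} if $\|\nabla\chi_n\|_\infty+\|\Hess\chi_n\|_\infty\to0$, and \emph{weak} Hessian cut-off functions if these norms stay bounded. The next proposition summarizes the earlier answers. Point (I) is due to Cheeger and Gromov, \cite{CG}, and to Rimoldi and Veronelli, \cite{RV}; see also Huang, \cite{Huang}. Point (II) is due to Impera, Rimoldi and Veronelli, \cite{IRV}, who later allowed for logarithmic factors, \cite{IRV2}. Point (III) follows from the counterexamples of Honda, Mari, Rimoldi and Veronelli, \cite{HMRV}.

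\begin{proposition}\label{known}
\begin{itemize}
\item[(I)] If $|\Sect|$ is bounded, or if $|\Ric|$ is bounded and $\inj(M)>0$, then $M$ has Hessian cut-off functions.
\item[(II)] Let $0<\eta\le1$. Suppose that $|\Sect|\lesssim(1+r)^{2\eta}$, or that $|\Ric|\lesssim(1+r)^{2\eta}$ and $\inj\gtrsim(1+r)^{-\eta}$. Then there is a distance-like function $H$ with $|\nabla H|\lesssim1$ and $|\Hess H|\lesssim(1+r)^\eta$, and $M$ has weak Hessian cut-off functions.
\item[(III)] In every dimension there are complete manifolds with $\Sect\ge-1$ and no weak Hessian cut-off functions.
\end{itemize}
\end{proposition}

All these positive results assume an upper bound on the Ricci curvature, which gives $C^{1,\alpha}$ control of the metric in harmonic charts of $M$ or of a local covering. We show that no upper curvature bound is needed. The Hessian at $x$ is governed by the volumes of the balls centered at $x$. Denoting by $\omega_m$ the volume of the unit ball of $\R^m$, define the \emph{volume deficit} and its Dini integral by
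\begin{equation}\label{defD}
\delta(x,t)\doteq\left(1-\frac{\vol B_t(x)}{\omega_mt^m}\right)_+,\qquad \D(x)\doteq\int_0^\infty\frac{\delta(x,t)}{t^2}\,dt.
\end{equation}
Since $\delta\le1$ and $\delta(x,t)=O(t^2)$ as $t\to0$, the function $\D$ is finite on every Riemannian manifold. The radii $t\ge R$ contribute at most $1/R$ to it. Our main result is the following

\begin{theorem}\label{th_main}
There is a constant $C=C(m)$ with the following property. Let $x\in M$ and $R>0$, and suppose that $\Ric\ge-(m-1)R^{-2}$ on $B_R(x)$. Then every $u\in C^\infty(B_R(x))$ satisfies
\begin{equation}\label{main}
|\Hess u|(x)\le C\left\{\left(\frac1R+\D(x)\right)\sup_{B_R(x)}|\nabla u|+\int_0^R\frac{\osc_{B_t(x)}\Delta u}{t}\,dt\right\}.
\end{equation}
\end{theorem}

For harmonic functions, this is a second order Cheng-Yau estimate. Our second result bounds the weight. Let $\conj(y)\ge\inj(y)$ be the conjugate radius at $y$, i.e. the radius of the largest open ball on which $\exp_y$ is an immersion.

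\begin{theorem}\label{th_conj}
Suppose that $\Ric\ge-(m-1)R^{-2}$ and $\conj\ge R$ on $B_R(x)$. Then \eqref{main} holds with the term $\D(x)$ omitted. If moreover $\inj(x)\ge R$, then $\D(x)\le C(m)/R$.
\end{theorem}

Anderson and Cheeger proved in \cite{AC} that lower bounds on $\Ric$ and $\inj$ control the metric, in harmonic coordinates, in $W^{1,p}$ for $p<\infty$ and in $C^{0,\alpha}$ for $\alpha<1$. Taylor, \cite{Taylor}, obtained borderline regularity of Zygmund type. Honda and Zhang, \cite{HZ}, recently extended the $W^{1,p}$ theory to RCD spaces, and obtained Lipschitz regularity under an additional one-sided bound on the sectional curvature. The two theorems above give the endpoint $p=\infty$, $\alpha=1$ under the original assumptions of \cite{AC}.

\begin{theorem}\label{th_lip}
Let $1<Q\le2$. Suppose that $\Ric\ge-(m-1)R^{-2}$ on $B_R(x)$, and that either $\inj\ge R$ on $B_R(x)$, or $\D\le1/R$ on $B_R(x)$. Then, for some $c=c(m,Q)>0$, there are harmonic coordinates on $B_{cR}(x)$ in which
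\[
Q^{-1}\delta_{ij}\le g_{ij}\le Q\delta_{ij},\qquad|\partial_kg_{ij}|\le\frac{C(m)}R.
\]
\end{theorem}

In particular, the limits in the Anderson-Cheeger compactness theorem carry Lipschitz metrics. Concerning the second half of Problem \ref{Pb}, we obtain

\begin{theorem}\label{th_dist}
Let $M$ be non-compact, let $\lambda:[0,\infty)\to[1,\infty)$ be non-decreasing, and suppose that $\Ric\ge-(m-1)\lambda(r)^2$. Then there is a non-negative $H\in C^\infty(M)$ such that, with $C=C(m)$,
\[
|H-r|\le1,\qquad|\nabla H|\le C,\qquad|\Hess H|\le C\big(\lambda(r+1)+\D\big).
\]
If moreover $\conj\ge1/\lambda(r)$, then $|\Hess H|\le C\lambda(r+1)$.
\end{theorem}

\begin{corollary}\label{cor_cut}
Let $M$ and $\lambda$ be as in Theorem \ref{th_dist}, with $\int^\infty ds/\lambda(s)=\infty$. Suppose that one of the following assumptions holds on $M$:
\[
\mathrm{(a)}\quad\D\le\lambda(r);\qquad\qquad\mathrm{(b)}\quad\conj\ge1/\lambda(r).
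\]
Then $M$ has a smooth exhaustion function with bounded gradient and Hessian, and it has Hessian cut-off functions.
\end{corollary}

Each set of assumptions in points (I) and (II) of Proposition \ref{known} is a special case of (b). Assumption (a) holds, for instance, if $\Ric$ is bounded from below and $\delta(x,t)\lesssim t^\alpha$ uniformly in $x$ for some $\alpha>1$. The weight in \eqref{main}, the threshold $\alpha=1$ and the Lipschitz regularity are all sharp.

\begin{theorem}\label{th_sharp}
The following hold in every dimension $m\ge2$.
\begin{itemize}
\item[(i)] Let $\vartheta:(0,\infty)\to(0,1]$ be non-decreasing with $\int_0^1\vartheta(t)\,dt/t=\infty$. There are $R,C>0$, complete pointed manifolds $(M_n,x_n)$ with $\Sect\ge0$, and harmonic functions $u_n$ with $|\nabla u_n|\le C$ on $B_R(x_n)$, such that
\[
\delta(x_n,t)\le Ct\,\vartheta(Ct)\ \text{ for }t\le R,\qquad|\Hess u_n|(x_n)\to\infty,\qquad\D(x_n)\le C|\Hess u_n|(x_n).
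\]
\item[(ii)] For each $\alpha\in(0,1)$ there is a complete manifold with $\Sect\ge-1$ and $\delta(x,t)\le Ct^\alpha$ for all $x,t$, which has no weak Hessian cut-off functions.
\item[(iii)] Lower bounds on $\Sect$ and $\inj$ do not provide charts of uniform size, harmonic or not, in which the bounds of Theorem \ref{th_lip} hold and $\partial_kg_{ij}$ has a uniform modulus of continuity.
\end{itemize}
\end{theorem}

We do not decide whether the borderline condition $\delta(x,t)\lesssim t$, which by (i) is not enough for harmonic functions, is enough for cut-off functions.
\medskip

The proof of Theorem \ref{th_main} does not use charts. By the Bochner formula and the gradient bound for the Green function, it suffices to estimate
\[
\int\big(|\Hess w|^2+|\Ric(\nabla w,\nabla w)|\big)\,d(x,\cdot)^{1-m}
\]
for harmonic $w$, and to find harmonic functions whose gradients form a good basis at $x$. At each scale we compare $w$ with almost linear harmonic functions, obtained by regularizing squared distances as in Cheeger and Colding, \cite{CC}. This iteration is modelled on the sharp cone-splitting and non-degeneration theorems of Cheeger, Jiang and Naber, \cite{CJN}, where the errors are measured by the entropy pinching at several independent points. Here the errors must be summable against the weight $1/t$, and they must be controlled by the point $x$ alone. Two observations make this possible and lead to Theorem \ref{th_conj}.
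\begin{itemize}
\item An average of the volume deficit over the radii is a supersolution \emph{as a function of the center}. Hence the deficit at $x$ controls linearly the mean deficit at nearby points. The computation uses radial subsolutions in the manner of Cheeger and Yau, \cite{ChY}.
\item Along a geodesic without conjugate points, the mean curvature of distance spheres is not only bounded, as observed in \cite{AC}, but of bounded variation. The Jacobi tensor formula behind the Berger-Kazdan inequality, \cite[Appendices D, E]{Besse}, converts this into a bound on $\D$.
\end{itemize}
Averages of the volume deficit have been studied, for different purposes, in \cite{KLP,BMS}.
\medskip

The paper is organized as follows. Section \ref{sec_pre} fixes a normalization and collects known estimates. Section \ref{sec_def} contains the two observations above. Theorems \ref{th_main} and \ref{th_conj} are proved in Section \ref{sec_main}, and Theorem \ref{th_lip} in Section \ref{sec_lip}. Exhaustion and cut-off functions are constructed in Section \ref{sec_cut}, and the examples in Section \ref{sec_sharp}. Section \ref{sec_app} gives the applications.

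\section{Rescalings and almost Euclidean balls}\label{sec_pre}

\textit{In Sections \ref{sec_pre}--\ref{sec_cut}, $C$ denotes positive constants depending only on $m$, and $\epsilon(t)$ denotes functions depending only on $m$ with $\epsilon(t)\to0$ as $t\to0$. Both may change from line to line. We write $B_t=B_t(x)$, while $\B_t$ is a Euclidean ball centered at the origin. The symbol $\fint$ denotes the average.}
\medskip

Replacing $g$ with $\rho^{-2}g$ multiplies $\D$ by $\rho$ and leaves \eqref{main} unchanged. Choosing $\rho=(R^{-1}+\D(x))^{-1}\le R$, we see that it is enough to prove \eqref{main} with $R=1$ under the assumption
\begin{equation}\label{Hp}
\Ric\ge-(m-1)\ \text{ on }B_1,\qquad\D(x)\le1.
\end{equation}
This assumption persists under a further rescaling with $\rho\le1$. It also passes to $(x,0)\in M\times\R$. Indeed, by Fubini's theorem, the volume ratio of $B_t((x,0))$ is an average of the volume ratios of $B_{st}(x)$, $s\in(0,1]$, with respect to a fixed probability measure. As $\int_0^\infty\delta(x,st)t^{-2}dt=s\D(x)$, we get
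\begin{equation}\label{product}
\D_{M\times\R}((x,0))\le\D_M(x).
\end{equation}
In particular we may assume $m\ge3$ in proving Theorem \ref{th_main}.

Let $v(t)$ be the volume of a ball of radius $t$ in the hyperbolic $m$-space, and put
\[
\bar\delta(y,t)\doteq1-\frac{\vol B_t(y)}{v(t)}.
\]
Assume \eqref{Hp}. By the Bishop-Gromov theorem, as long as $t\le1-d(x,y)$ the function $\bar\delta(y,t)$ is non-decreasing in $t$ and $0\le\bar\delta(y,t)\le\delta(y,t)+Ct^2$. Therefore
\begin{equation}\label{linear}
\bar\delta(x,t)\le2t\int_t^{2t}\frac{\bar\delta(x,s)}{s^2}\,ds\le Ct\qquad\text{for }t\le1/2.
\end{equation}
So a ball of definite radius about $x$ has definite volume, and the following known estimates are available.

\begin{proposition}\label{tools}
Assume \eqref{Hp} and $m\ge3$. There is $r_0=r_0(m)\in(0,1/100)$ such that the following hold for $t\le r_0$.
\begin{itemize}
\item[(i)] $C^{-1}s^m\le\vol B_s(y)\le Cs^m$ for $y\in B_{1/8}$ and $s\le1/8$.
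\item[(ii)] $\fint_{B_t}|f-\fint_{B_t}f|^2\le Ct^2\fint_{B_t}|\nabla f|^2$ for smooth $f$.
\item[(iii)] There is $\chi\in C^\infty_c(B_{2t},[0,1])$ with $\chi=1$ on $B_t$ and $t|\nabla\chi|+t^2|\Delta\chi|\le C$.
\item[(iv)] If $\Delta w=0$ on $B_t$, then $\sup_{B_{t/2}}(|w|+t|\nabla w|)\le C\fint_{B_t}|w|$. If $\Delta w$ is constant on $B_t$, then $\sup_{B_{t/2}}|\nabla w|\le C\fint_{B_t}|\nabla w|$.
\item[(v)] If $F\ge0$ is Lipschitz and $\Delta F\le t^{-2}F$ weakly on $B_{8t}$, then $\fint_{B_{2t}}F\le CF(x)$.
\item[(vi)] For $y,z\in B_{r_0}$, the Dirichlet Green function $G$ of $B_{4r_0}$ satisfies $0<G(y,z)\le Cd(y,z)^{2-m}$ and $|\nabla_yG(y,z)|\le Cd(y,z)^{1-m}$.
\end{itemize}
\end{proposition}

Point (i) is the Bishop-Gromov theorem, (ii) is in \cite{Buser}, and (iii) is \cite[Theorem 6.33]{CC}; the latter needs no volume bound. Point (iv) combines \cite{CY} with the mean value inequality for subsolutions, \cite{LS,SC}, which applies to $|\nabla w|$ by the Bochner formula. Point (v) is Moser's weak Harnack inequality, \cite{SC}. Finally, for small $r_0$ the local Sobolev inequality of \cite{SC} takes the Euclidean form on $C^\infty_c(B_{4r_0})$. This gives the bound on $G$, and the bound on $\nabla G$ then follows from \cite{CY}.

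If $\sigma$ is a signed measure on $B_t$ with total variation $\|\sigma\|$, and $G\sigma\doteq\int G(\cdot,z)\,d\sigma(z)$, then $\Delta G\sigma=-\sigma$. By (i) and (vi),
\begin{equation}\label{Gsigma}
\int_{B_t}\big(|G\sigma|+t|\nabla G\sigma|\big)\le Ct^2\|\sigma\|.
\end{equation}
Let $f$ be smooth near $\bar B_t$, and let $\sigma$ be the restriction of $\Delta f$ to $B_t$. Applying (iv) to the harmonic function $f+G\sigma$, and estimating $G\sigma$ and $\nabla G\sigma$ at $x$ by (vi), we get
\begin{equation}\label{potential}
|f(x)|+t|\nabla f|(x)\le C\fint_{B_t}|f|+Ct\int_{B_t}|\Delta f|\,d(x,\cdot)^{1-m}.
\end{equation}

\begin{lemma}\label{lem_GH}
Assume \eqref{Hp}. For small $t$ there is a map $\Psi:B_{4t}\to\R^m$ with $\Psi(x)=0$, which distorts distances by at most $\epsilon(t)t$ and whose image is $\epsilon(t)t$-dense in $\B_{4t}$. Moreover, if $q$ is harmonic on $B_{t/2}$ and $|\nabla q|\le1$, then there is a harmonic function $\hat q$ on $\B_{t/4}$ such that $|\nabla\hat q|\le1$ and $|q-\hat q\circ\Psi|\le\epsilon(t)t$ on $B_{t/8}$.
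\end{lemma}

\begin{proof}
The first claim follows from \eqref{linear}, because balls of almost maximal volume are Gromov-Hausdorff close to Euclidean balls, \cite{Colding,CC}. Suppose that the second one fails along a sequence of manifolds, radii $t_n\to0$ and functions $q_n$. Rescale so that $t_n=1$, and normalize $q_n$ to vanish at the center. A subsequence converges uniformly, through the maps $\Psi_n$, to a $1$-Lipschitz function $\hat q$ on $\B_{1/4}$. The volume measures converge to the Lebesgue measure, \cite{Colding}.

Test the equation for the positive harmonic functions $1\pm q_n$ against $\phi(d(y_n,\cdot))$, where $\phi(|\cdot|)$ is a radially non-increasing mollifier with small support and $\Psi_n(y_n)\to\xi$. The Laplacian comparison theorem gives in the limit $\int(1\pm\hat q)\,\Delta\phi(|\cdot-\xi|)\le0$. So the mollifications of $\hat q$ are harmonic, and so is $\hat q$. This is a contradiction.
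\end{proof}

\section{Two estimates for the volume deficit}\label{sec_def}

\subsection{Moving the center}
Assume \eqref{Hp} and $m\ge3$. For $t\le1$ define
\[
\eta(t)\doteq t^2+t^{-m-1}\int_0^1e^{-s/t}s^m\delta(x,s)\,ds,\quad\text{so that}\quad\frac{\eta(t)}t=t+\int_0^1\Big(\frac st\Big)^{m+2}e^{-s/t}\,\frac{\delta(x,s)}{s^2}\,ds.
\]
If $t_j=\theta^j\tau$ with $\theta\le1/2$ and $\tau\le1$, then $\sum_j(s/t_j)^{m+2}e^{-s/t_j}\le C$ for all $s>0$. Since $\D(x)\le1$, it follows that
\begin{equation}\label{sum_eta}
\eta(t)\le Ct,\qquad\sum_{j\ge0}\frac{\eta(t_j)}{t_j}\le C.
\end{equation}

\begin{proposition}\label{prop_center}
For $t\le r_0/16$ we have
\[
\bar\delta(x,20t)+\fint_{B_{2t}}\bar\delta(y,20t)\,dy\le C\eta(t).
\]
\end{proposition}

\begin{proof}
Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,1/8]$ and $\zeta=0$ on $[1/4,\infty)$, and let $\phi(s)\doteq\zeta(s)e^{-s/t}$. For $y\in B_{1/4}$ and $s\le1/4$ put $E(y,s)\doteq v(s)-\vol B_s(y)\ge0$, and
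\[
F(y)\doteq t^{-m}\int_0^{1/4}(-\phi'(s))E(y,s)\,ds=t^{-m}\left(\int_0^{1/4}\phi v'\,ds-\int_M\phi(d(y,z))\,dz\right).
\]
The function $F$ is Lipschitz and non-negative. As $\phi'\le0$, the Laplacian comparison theorem gives, for each fixed $z$ and in the sense of distributions on $B_{1/4}$,
\[
\Delta_y\,\phi(d(y,z))\ge\psi(d(y,z)),\qquad\psi(s)\doteq\phi''(s)+(m-1)\coth(s)\,\phi'(s).
\]
Note that $\psi v'=(\phi'v')'$ has zero integral, and that $\psi(s)E(y,s)\to0$ as $s\to0$. Integrating in $z$, and then by parts in $s$, we obtain
\[
\Delta F(y)\le-t^{-m}\int_M\psi(d(y,z))\,dz=t^{-m}\int_0^{1/4}(-\psi'(s))E(y,s)\,ds.
\]
On $(0,1/8]$ we have
\[
-\psi'(s)=t^{-3}e^{-s/t}+\frac{m-1}t\big(e^{-s/t}\coth s\big)'\le t^{-2}(-\phi'(s)),
\]
while on $[1/8,1/4]$ we have $|\psi'|\le Ct^{-3}e^{-1/(8t)}\le Ct^m$. Hence $\Delta F\le t^{-2}F+C$. Proposition \ref{tools} (v), applied to $F+Ct^2$, yields
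\[
\fint_{B_{2t}}F\le C\big(F(x)+t^2\big).
\]
Now $F(x)\le C\eta(t)$, because $-\phi'(s)\le Ct^{-1}e^{-s/t}$ and $E(x,s)\le Cs^m(\delta(x,s)+s^2)$. On the other hand, by the monotonicity of $\bar\delta(y,\cdot)$,
\[
F(y)\ge t^{-m-1}\int_{20t}^{21t}e^{-s/t}v(s)\bar\delta(y,s)\,ds\ge C^{-1}\bar\delta(y,20t).\qedhere
\]
\end{proof}

\subsection{Geodesics without conjugate points}
In this subsection $m\ge2$ and \eqref{Hp} is not assumed.

\begin{proposition}\label{prop_conj}
Suppose that $\Ric\ge-(m-1)$ and $\conj\ge1$ on $B_1(x)$. Let $\bar g$ be a complete metric on $T_xM$ which agrees with $\exp_x^*g$ on $\B_{1/2}$. Then $\D_{\bar g}(0)\le C$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic of $M$ with $\gamma(0)=x$, and trivialize its normal bundle by parallel transport. Since $\conj(\gamma(-1/3))\ge1$, there is a matrix solution $Y$ of the Jacobi equation with $Y(-1/3)=0$ and $Y(0)=I$, and $Y$ is invertible on $(-1/3,1/3]$. The matrix $Y'Y^{-1}$ is symmetric, and $\beta\doteq\log\det Y$ satisfies the Riccati inequality
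\[
\beta''+\frac{(\beta')^2}{m-1}\le m-1\qquad\text{on }(-1/3,1/3].
\]
Riccati comparison, forwards and backwards, gives
\[
-(m-1)\coth(1/3-s)\le\beta'(s)\le(m-1)\coth(1/3+s).
\]
Thus $\beta'$ is bounded on $[0,1/4]$. Since $\beta''\le m-1$, we deduce that
\begin{equation}\label{BV}
\int_0^{1/4}|\beta''|\le C.
\end{equation}

Let $J$ be the matrix solution with $J(0)=0$ and $J'(0)=I$. Differentiating twice and using the symmetry of $Y'Y^{-1}$, one checks that
\[
J(t)=Y(t)\int_0^t\big(Y^TY\big)^{-1}(s)\,ds.
\]
As $\log\det$ is concave on positive definite matrices and $\beta(0)=0$, Jensen's inequality gives, for $t\le1/4$,
\[
\log\frac{\det J(t)}{t^{m-1}}\ge\beta(t)-\frac2t\int_0^t\beta=\int_0^t\frac{s(t-s)}t\,\beta''(s)\,ds\ge-e_\gamma(t),\qquad e_\gamma(t)\doteq\int_0^ts|\beta''(s)|\,ds.
\]
Hence $\det J(t)\ge(1-e_\gamma(t))t^{m-1}$. By the Gauss lemma, the $\bar g$-ball of radius $t$ about $0$ is $\B_t$, and $\det J$ is its volume density in polar coordinates. Since $e_\gamma$ is non-decreasing, $\delta_{\bar g}(0,t)$ is at most the average of $e_\gamma(t)$ over the directions $\dot\gamma(0)$. Finally, by Fubini's theorem and \eqref{BV},
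\[
\int_0^{1/4}\frac{e_\gamma(t)}{t^2}\,dt\le\int_0^{1/4}|\beta''|\le C,
\]
and the radii $t\ge1/4$ contribute at most $4$ to $\D_{\bar g}(0)$.
\end{proof}

\section{The pointwise Hessian estimate}\label{sec_main}

In this section we prove Theorems \ref{th_main} and \ref{th_conj}. Assume \eqref{Hp} and $m\ge3$. Set $P\doteq\Ric+(m-1)g\ge0$ and
\[
\mu(w)\doteq|\Hess w|^2+P(\nabla w,\nabla w),\qquad\Phi(w,t)\doteq t^2\fint_{B_t}\mu(w).
\]
Both are non-negative quadratic forms in $w$. If $w$ is harmonic, the Bochner formula reads $\frac12\Delta|\nabla w|^2=\mu(w)-(m-1)|\nabla w|^2$. Integrating against the cut-off of Proposition \ref{tools} (iii), we get
\begin{equation}\label{cacc}
\Phi(w,t)\le C\sup_{B_{2t}}|\nabla w|^2.
\end{equation}
By polarization, if $w$ and $w'$ are harmonic then
\begin{equation}\label{polar}
\big|\Delta\langle\nabla w,\nabla w'\rangle\big|\le\mu(w)+\mu(w')+C|\nabla w||\nabla w'|.
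\end{equation}

\step{1}{regularizing the squared distance.}

Let $t$ be small and write $\eta=\eta(t)$, so that $t^2\le\eta\le Ct$. Consider a point
\begin{equation}\label{good}
y\in B_{2t}\quad\text{with}\quad\bar\delta(y,20t)\le C\eta,
\end{equation}
and let $p_y\doteq d(y,\cdot)^2/2$. By Laplacian comparison, $\nu\doteq m+Ct^2-\Delta p_y$ is a non-negative measure on $B_{21t}(y)$. We test it against $(L^2/2-p_y)_+$, with $L=20t$. Writing $V(s)=\vol B_s(y)$,
\[
\int(L^2/2-p_y)_+\,d\nu=(m+2+Ct^2)\int_0^LsV(s)\,ds-L^2V(L)\le C\eta t^{m+2},
\]
because $V(s)\le(1+Ct^2)\omega_ms^m$ and $V(L)\ge(1-C\eta)\omega_mL^m$. The test function is at least $t^2$ on $B_{16t}$. So the restriction $\sigma$ of $\Delta p_y-m$ to $B_{16t}$ satisfies $\|\sigma\|\le C\eta t^m$.

The function $h_y\doteq p_y+G\sigma$ solves $\Delta h_y=m$ on $B_{16t}$, and hence is smooth there. By \eqref{Gsigma},
\begin{equation}\label{L1}
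\fint_{B_{16t}}\big(|h_y-p_y|+t|\nabla h_y-\nabla p_y|\big)\le C\eta t^2.
\end{equation}
Proposition \ref{tools} (iv) then bounds the gradient of $h_y$. Combining this bound with \eqref{L1} and Proposition \ref{tools} (i), we get
\begin{equation}\label{sup}
\sup_{B_{8t}}|\nabla h_y|\le Ct,\qquad\sup_{B_{2t}}|h_y-p_y|\le C\eta^{\frac1{m+1}}t^2\le\epsilon(t)t^2.
\end{equation}
Since $|\nabla p_y|^2=2p_y$ a.e., it follows from \eqref{L1} and \eqref{sup} that $\fint_{B_{2t}}\big||\nabla h_y|^2-2h_y\big|\le C\eta t^2$. By the Bochner formula,
\[
\tfrac12\Delta\big(|\nabla h_y|^2-2h_y\big)=|\Hess h_y-g|^2+P(\nabla h_y,\nabla h_y)-(m-1)|\nabla h_y|^2.
\]
Integrating against the cut-off of Proposition \ref{tools} (iii), we conclude that
\begin{equation}\label{hess_h}
\fint_{B_t}\Big(|\Hess h_y-g|^2+P(\nabla h_y,\nabla h_y)\Big)\le C\eta.
\end{equation}

\step{2}{a harmonic frame at each scale.}

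We claim that for small $t$ there are a harmonic map $b=(b_1,\dots,b_m):B_{4t}\to\R^m$ and a matrix $T$ such that, setting $A_{ij}\doteq\langle\nabla b_i,\nabla b_j\rangle$,
\begin{gather}
|\nabla b|+|T|+|T^{-1}|\le C,\qquad\sup_{B_t}|b-T\Psi|\le\epsilon(t)t,\label{frame1}\\
\Phi(b_i,t)\le C\eta(t),\qquad\fint_{B_t}|A-I|^2\le C\eta(t).\label{frame2}
\end{gather}
Here $\Psi$ is the map of Lemma \ref{lem_GH}.

Choose points $z_i$ with $|\Psi(z_i)-te_i|\le\epsilon(t)t$. The balls $B_{t/(4m)}(z_i)$ lie in $B_{2t}$ and have volume at least $C^{-1}t^m$. By Proposition \ref{prop_center}, each of them contains a point $y_i$ satisfying \eqref{good}, and $x$ satisfies \eqref{good} as well. Let $b_i$ be the harmonic function $t^{-1}(h_x-h_{y_i})$ minus its value at $x$, and let $T$ have rows $\Psi(y_i)/t$. For small $t$, the matrix $T-I$ has norm at most $1/2$. Now \eqref{frame1} follows from \eqref{sup} and from the identity $|\xi|^2-|\xi-\xi'|^2=2\langle\xi,\xi'\rangle-|\xi'|^2$. The first part of \eqref{frame2} follows from \eqref{hess_h}.

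By \eqref{frame1}, for each unit vector $a\in\R^m$ the function $a\cdot b$ has oscillation at least $C^{-1}t$ on $B_{t/2}$. By Proposition \ref{tools} (iv), this forces $\fint_{B_t}|\nabla(a\cdot b)|^2\ge C^{-1}$. Hence we can replace $b$ and $T$ by their products with $(\fint_{B_t}A)^{-1/2}$, at the cost of changing the constants. Then $\fint_{B_t}A=I$, and the second part of \eqref{frame2} follows from the first one and the Poincar\'e inequality.

\step{3}{decay of $\Phi$.}

We claim that there are $\theta\in(0,1/40)$ and $t_*>0$, depending only on $m$, such that for $t\le t_*$ and for every harmonic $w$ on $B_t$ with $|\nabla w|\le1$,
\begin{equation}\label{decay}
\frac{\Phi(w,\theta t)}{\theta t}\le\frac12\,\frac{\Phi(w,t)}t+C\,\frac{\eta(t)}t.
\end{equation}
Let $b$ be the frame at scale $t$. Put $\alpha_i\doteq\langle\nabla w,\nabla b_i\rangle$, $a\doteq\fint_{B_t}\alpha$ and $q\doteq w-a\cdot b$. Then $|a|\le C$. By the Poincar\'e inequality and \eqref{frame2},
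\[
\fint_{B_t}|\alpha-a|^2\le C\big(\Phi(w,t)+\eta(t)\big).
\]
We have $\langle\nabla q,\nabla b_i\rangle=(\alpha-Aa)_i$. Where $|A-I|\le1/2$, the $m$ vectors $\nabla b_i$ form a basis of the tangent space, and $|\nabla q|^2\le2|\alpha-Aa|^2$. Elsewhere $|\nabla q|^2\le C\le C|A-I|^2$. Therefore
\begin{equation}\label{N}
N^2\doteq\fint_{B_t}|\nabla q|^2\le C\big(\Phi(w,t)+\eta(t)\big).
\end{equation}
Also $N\le C$, and $|\nabla q|\le CN$ on $B_{t/2}$ by Proposition \ref{tools} (iv).

Lemma \ref{lem_GH} gives a Euclidean harmonic function $\hat q$ with $|\nabla\hat q|\le CN$ on $\B_{t/4}$ and $|q-\hat q\circ\Psi|\le N\epsilon(t)t$ on $B_{t/8}$. On $\B_{5\theta t}$, the function $\hat q$ differs from its first order Taylor polynomial at $0$ by at most $CN\theta^2t$. In view of \eqref{frame1}, if $t$ is small in terms of $\theta$ and $m$, there are $c\in\R$ and $a'\in\R^m$ with $|a'|\le CN$ such that
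\[
q'\doteq q-c-a'\cdot b\quad\text{satisfies}\quad\sup_{B_{4\theta t}}|q'|\le CN\theta^2t.
\]
Since $q'$ is harmonic, $|\nabla q'|\le CN\theta$ on $B_{2\theta t}$, and \eqref{cacc} gives $\Phi(q',\theta t)\le C\theta^2N^2$. Now $w=q'+c+(a+a')\cdot b$. By \eqref{frame2} and \eqref{N},
\[
\Phi(w,\theta t)\le C\theta^2\Phi(w,t)+C\theta^{2-m}\eta(t),
\]
with $C$ independent of $\theta$. Fixing first $\theta$ so that $C\theta\le1/2$, and then $t_*$, proves \eqref{decay}.

Let $\tau\le t_*$, and let $w$ be harmonic on $B_\tau$ with $|\nabla w|\le C$. We sum \eqref{decay} over the radii $t_j=\theta^j\tau$ and use \eqref{sum_eta}. This gives
\begin{equation}\label{riesz}
\int_{B_\tau}\mu(w)\,d(x,\cdot)^{1-m}\le C\sum_{j\ge0}\frac{\Phi(w,t_j)}{t_j}\le C\left(\frac{\Phi(w,\tau)}\tau+1\right).
\end{equation}

\step{4}{the estimate for harmonic functions.}

Let $b$ be the frame at a scale $\tau\le t_*$. Since $\Phi(b_i,\tau)\le C\eta(\tau)\le C\tau$, estimates \eqref{polar} and \eqref{riesz} give $\int_{B_\tau}|\Delta A|\,d(x,\cdot)^{1-m}\le C$, with $C$ independent of $\tau$. Applying \eqref{potential} to the entries of $A-I$, and using \eqref{frame2}, we get
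\[
|A(x)-I|\le C\sqrt\tau.
\]
We fix $\tau=\tau(m)$ so small that $|A(x)-I|\le1/2$.

Let $w$ be harmonic on $B_1$ with $|\nabla w|\le1$. By \eqref{cacc}, $\Phi(w,\tau)\le C$. Then \eqref{polar}, \eqref{riesz} and \eqref{potential} show that the gradients at $x$ of $A_{ij}$ and of $\langle\nabla w,\nabla b_i\rangle$ are bounded by $C$. Since
\[
2\Hess w(\nabla b_i,\nabla b_j)=\big\langle\nabla b_i,\nabla\langle\nabla w,\nabla b_j\rangle\big\rangle+\big\langle\nabla b_j,\nabla\langle\nabla w,\nabla b_i\rangle\big\rangle-\langle\nabla w,\nabla A_{ij}\rangle
\]
and $|A(x)-I|\le1/2$, we conclude that $|\Hess w|(x)\le C$.

\step{5}{the Poisson equation.}

Suppose first that $\Delta w=c$ is constant on $B_\rho$, with $\rho\le r_0$. Testing against a cut-off gives $|c|\le C\rho^{-1}\sup_{B_\rho}|\nabla w|$. The function $w(y)-cs^2/2$ is harmonic on the ball of radius $\rho$ about $(x,0)$ in $M\times\R$. By \eqref{product}, we can apply Step 4 to it after rescaling. Thus
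\begin{equation}\label{const}
|\Hess w|(x)\le C\rho^{-1}\sup_{B_\rho}|\nabla w|.
\end{equation}

For a general $u$ we use a dyadic decomposition, as in \cite{Wang}. Let $f=\Delta u$, $\rho_j=2^{-j}r_0$, $o_j=\osc_{B_{\rho_j}}f$, and
\[
w_j\doteq-G\big((f-f(x))\mathbf 1_{B_{\rho_j}}\big).
\]
On $B_{\rho_j}$ we have $\Delta w_j=f-f(x)$ and, by Proposition \ref{tools} (vi), $|\nabla w_j|\le C\rho_jo_j$. The function $u-w_0$ has constant Laplacian on $B_{\rho_0}$, and $w_j-w_{j+1}$ is harmonic on $B_{\rho_{j+1}}$. By \eqref{const},
\[
|\Hess(u-w_0)|(x)\le C\Big(\sup_{B_1}|\nabla u|+o_0\Big),\qquad|\Hess(w_j-w_{j+1})|(x)\le Co_j.
\]
Moreover $\Hess w_j(x)\to0$. Indeed, the classical interior Schauder estimate for the fixed smooth metric $g$ bounds it by a constant, independent of $j$, times $o_j+\rho_j\sup_{B_{\rho_j}}|\nabla f|$. Summing over $j$, and using $\sum_jo_j\le C\int_0^1t^{-1}\osc_{B_t}f\,dt$, we obtain \eqref{main} with $R=1$. By the reductions of Section \ref{sec_pre}, Theorem \ref{th_main} is proved.\qed

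\begin{proof}[Proof (of Theorem \ref{th_conj})]
Rescale so that $R=1$, and let $\bar g$ be as in Proposition \ref{prop_conj}. For $t\le1/2$, the map $\exp_x$ is a local isometry of $(\B_t,\bar g)$ onto $B_t(x)$. Theorem \ref{th_main}, applied to $u\circ\exp_x$ on $\B_{1/2}$, gives the first claim. If $\inj(x)\ge1$, then $\delta(x,t)=\delta_{\bar g}(0,t)$ for $t\le1/2$, and so $\D(x)\le\D_{\bar g}(0)+2$.
\end{proof}

\section{Lipschitz harmonic coordinates}\label{sec_lip}

\begin{proof}[Proof (of Theorem \ref{th_lip})]
Rescale so that $R=1$. By Theorem \ref{th_conj}, in both cases $\D\le C$ on $B_{1/2}$. As in \eqref{linear}, $\bar\delta(x,t)\le Ct$, so small balls about $x$ are almost Euclidean and Proposition \ref{tools} (i) holds. By \cite{Colding,CC}, for small $t$ there is then a harmonic map $b:B_{2t}\to\R^m$ such that, with $A_{ij}=\langle\nabla b_i,\nabla b_j\rangle$,
\[
|\nabla b|\le C,\qquad\fint_{B_t}|A-I|\le\epsilon(t).
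\]
For $m\ge3$ this also follows from Step 2 above. Theorem \ref{th_main}, applied on $B_t(y)$ for each $y\in B_t$, gives
\begin{equation}\label{lipA}
|\Hess b|+|\nabla A|\le C/t\qquad\text{on }B_t.
\end{equation}
Together with the lower volume bound, this implies $|A(x)-I|\le C\epsilon(t)^{1/(m+1)}$. Fix $t=t(m)$ so that the last quantity is at most $1/2$. After a linear change of $b$, we have $A(x)=I$, and the left-hand side of \eqref{lipA} is bounded by $C$. In particular $|A-I|\le Cc$ on $B_{2c}$, for $c\le t/2$.

Let $\gamma:[0,\ell]\to B_{2c}$ be a unit speed minimizing geodesic between two distinct points of $B_c$. If $c$ is small, then
\[
|b(\gamma(\ell))-b(\gamma(0))|\ge\ell\,|db(\dot\gamma(0))|-C\ell^2\ge\ell/2.
\]
Hence $b$ is an injective local diffeomorphism on $B_c$, i.e. a harmonic chart. In this chart $g^{ij}=A_{ij}$, and both estimates follow by taking $c=c(m,Q)$ small.
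\end{proof}

\section{Controlled exhaustion functions and Hessian cut-off functions}\label{sec_cut}

\begin{proof}[Proof (of Theorem \ref{th_dist})]
Define
\[
\rho(x)\doteq\frac1{100}\inf_{y\in M}\left(\frac1{\lambda(r(y))}+d(x,y)\right).
\]
This function is $\frac1{100}$-Lipschitz, and $\lambda(r)\le(100\rho)^{-1}\le\lambda(r+1)$. On $B_{50\rho(x)}(x)$ we have $\lambda(r)\le(50\rho(x))^{-1}$. Take a maximal family of disjoint balls $B_{\rho_i/2}(x_i)$, where $\rho_i=\rho(x_i)$. The balls $B_{2\rho_i}(x_i)$ cover $M$. The balls $B_{4\rho_i}(x_i)$ form a locally finite family, with overlap at most $C$ by the Bishop-Gromov theorem.

We first construct $\chi_i\in C^\infty_c(B_{4\rho_i}(x_i),[0,1])$, equal to $1$ on $B_{2\rho_i}(x_i)$, with
\begin{equation}\label{local_cut}
|\nabla\chi_i|\le C\rho_i^{-1},\qquad|\Hess\chi_i|\le C\rho_i^{-1}\big(\rho_i^{-1}+\D\big).
\end{equation}
By scaling we may assume $\rho_i=1$, so that $\Ric\ge-(m-1)$ on $B_{50}(x_i)$. By \cite[Theorem 6.33]{CC} there is $\chi\in C^\infty_c(B_4(x_i),[0,1])$, equal to $1$ on $B_2(x_i)$, with $|\nabla\chi|+|\Delta\chi|\le C_0=C_0(m)$. On a smooth bounded domain $\Omega\supset B_{10}(x_i)$, solve
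\[
\Delta h=4C_0(h-\chi)\ \text{ in }\Omega,\qquad h=0\ \text{ on }\partial\Omega.
\]
The maximum principle, applied to $h-\chi$, gives $|h-\chi|\le1/4$. So $h$ and $\Delta h$ are bounded by $C$. Under a lower Ricci bound, this implies $|\nabla h|\le C$ on $B_5(x_i)$; see e.g. \cite{CTT}. By the equation, also $|\nabla\Delta h|\le C$ there. Theorem \ref{th_main} now gives $|\Hess h|\le C(1+\D)$ on $B_4(x_i)$. We take $\chi_i=\kappa\circ h$, extended by zero, where $\kappa:\R\to[0,1]$ is a fixed smooth function with $\kappa=0$ on $(-\infty,1/3]$ and $\kappa=1$ on $[2/3,\infty)$. This proves \eqref{local_cut}.

The partition of unity $\varphi_i\doteq\chi_i/\sum_j\chi_j$ also satisfies \eqref{local_cut}, since $\sum_j\chi_j\ge1$ and $\rho$ is comparable to $\rho_j$ on the support of $\chi_j$. Set $H\doteq\sum_ir(x_i)\varphi_i$. For a fixed $y\in M$ we can write
\[
H-r(y)=\sum_i\big(r(x_i)-r(y)\big)\varphi_i.
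\]
At most $C$ terms are non-zero near $y$, and for these $|r(x_i)-r(y)|\le4\rho_i\le1$. Evaluating this identity and its first two derivatives at $y$ gives the three estimates. If $\conj\ge1/\lambda(r)$, we use Theorem \ref{th_conj} in place of Theorem \ref{th_main}, and the term $\D$ disappears from \eqref{local_cut}.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor_cut})]
In both cases $|\Hess H|\le C\lambda(r+1)\le C\lambda(H+2)$. Fix a smooth probability density $\xi$ with compact support in $(2,3)$, and define $\Theta$ on $[0,\infty)$ by
\[
\Theta(0)=1,\qquad\Theta'(s)=\int\frac{\xi(s')}{\lambda(s+s')}\,ds'.
\]
Then $\Theta$ is smooth, $1/\lambda(s+3)\le\Theta'(s)\le1/\lambda(s+2)$, and $|\Theta''|\le C$. Hence $\tilde H\doteq\Theta\circ H$ is a positive exhaustion function with $|\nabla\tilde H|+|\Hess\tilde H|\le C$. With $\kappa$ as above, the functions $1-\kappa(\tilde H/n)$ are Hessian cut-off functions.
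\end{proof}

\section{Sharpness}\label{sec_sharp}

In this section we prove Theorem \ref{th_sharp}. The examples are metrics $g=e^{2\phi}|dz|^2$ on $\R^2$. Their Gaussian curvature satisfies $K\,dA=-\Delta_0\phi\,dz$, where $\Delta_0$ is the Euclidean Laplacian. In higher dimension one takes the product with $\R^{m-2}$: the slices are totally geodesic, and the deficit is estimated as in \eqref{product}.

\begin{proof}[Proof of (i)]
Let $k_0$ be a smooth probability density, radial about $(1,0)$ and supported within distance $1/4$ from this point. Set $a_j\doteq2^{-j}\vartheta(2^{-j})$ and
\[
k(z)\doteq\sum_{j=1}^na_j4^jk_0(2^jz),\qquad\phi\doteq-\frac1{2\pi}\log|\cdot|*k,\qquad S_n\doteq\sum_{j=1}^n2^ja_j.
\]
By assumption $S_n\to\infty$. The metric has $K\ge0$, and it is complete because $\int k\le1$. On the unit disc $|\phi|\le C\sum_jja_j\le C$. So there are $R$ and $C$, independent of $n$, such that $B_t(0)\subset\B_{Ct}\subset\B_1$ for $t\le R$. The function $u=z_1$ is harmonic, $|\nabla u|\le C$ on $B_R(0)$, and
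\[
|\Hess u|(0)\ge C^{-1}|\Gamma^1_{11}(0)|=C^{-1}|\partial_1\phi(0)|=C^{-1}\frac{S_n}{2\pi}.
\]
Let $\kappa_t\doteq\int_{\B_{Ct}}k$. By Huber's isoperimetric inequality, \cite{Huber}, each subdomain of $\B_{Ct}$ with area $\mathcal A$ and perimeter $\mathcal L$ satisfies $\mathcal L^2\ge2(2\pi-\kappa_t)\mathcal A$. Applying this to $B_s(0)$ for $s\le t$, and integrating by the coarea formula, we get $\delta(0,t)\le\kappa_t/(2\pi)$. Hence $\delta(0,t)\le Ct\,\vartheta(Ct)$ for $t\le R$, after enlarging $C$, and
\[
\D(0)\le\frac1R+C\int\frac{k(z)}{|z|}\,dz\le C(1+S_n).
\]
Discarding finitely many $n$ concludes the proof.
\end{proof}

The other two examples use smoothed cone points. The idea that densely distributed cone points force gradients to vanish is due to De Philippis and N\'u\~nez-Zimbr\'on, \cite{DN}, and was used in \cite{HMRV}. Given a cut-off $\zeta\in C^\infty_c(\R^2)$ equal to $1$ near $0$, and a small $w>0$, let
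\[
\ell_w(z)\doteq-\tfrac12\zeta(z)\log(|z|^2+w^2).
\]
Where $\zeta=1$ we have $-\Delta_0\ell_w=2w^2(|z|^2+w^2)^{-2}$. Moreover, with constants independent of $w$,
\[
\Delta_0\ell_w\le C,\qquad|\nabla\ell_w|\le\frac C{|z|+w},\qquad\|\ell_w\|_{C^{0,\alpha}}\le Cw^{-\alpha}.
\]
If $\phi=a\ell_w$ with $0<a\le1$, the disc $\B_w$ has total curvature $\pi a$. So parallel transport along its boundary is a rotation of angle $\pi a$. When $|\phi|\le1$, it follows that every smooth function $f$ satisfies
\begin{equation}\label{holonomy}
|\nabla f|\le C\,\frac wa\,\|\Hess f\|_\infty\qquad\text{on }\partial\B_w,
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of (ii)]
Choose a locally finite set $\{p_j\}\subset\R^2$ whose distance from each $z$ is at most $e^{-|z|}$, and cut-offs $\zeta_j(\cdot-p_j)$ with disjoint supports of diameter at most $1$. Fix $\alpha'\in(\alpha,1)$, let $a_j=w_j^{\alpha'}$, and set $\phi\doteq\sum_ja_j\ell_{w_j}(\cdot-p_j)$, where $\ell_{w_j}$ is defined using $\zeta_j$. If each $w_j$ is small enough, then
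\[
\|\phi\|_{C^{0,\alpha}(\R^2)}\le1,\qquad K\ge-1,\qquad w_j/a_j\le e^{-|p_j|}.
\]
The first bound implies that $g$ is complete and that $\delta(x,t)\le Ct^\alpha$. By \eqref{holonomy} and the choice of the $p_j$, every smooth $f$ satisfies $|\nabla f|(z)\le Ce^{-|z|}\|\Hess f\|_\infty$. If $f$ has compact support and equals $1$ on $\B_L$, integration along a ray gives $\|\Hess f\|_\infty\ge C^{-1}e^L$. So there are no weak Hessian cut-off functions.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\zeta$, take $\phi=w\ell_w$, and let $w\to0$. Then $|\phi|+|\nabla\phi|\le C$ and
\[
-Cw\le K\le Cw+\frac{Cw^3}{(|z|^2+w^2)^2}.
\]
The Christoffel symbols are uniformly bounded. Hence there is $c>0$ such that, along any unit speed geodesic $\gamma$ of length at most $c$, some unit linear function of $z$ has derivative at least $C^{-1}$. Such a $\gamma$ is not a loop, and
\[
\int_\gamma K_+\le C+C\int_\R\frac{w^3}{(s^2+w^2)^2}\,ds\le C.
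\]
By Lyapunov's inequality, a geodesic of length $\ell$ with conjugate endpoints has $\ell\int_\gamma K_+\ge4$. By Klingenberg's lemma, the injectivity radius is therefore bounded from below independently of $w$.

Suppose that these metrics had charts of uniform size about $0$, with uniform Lipschitz bounds and equicontinuous $\partial_kg_{ij}$. The integral of the connection form along a loop of length $O(w)$ would be $o(w)$, since constant forms integrate to zero. The holonomy of the loop would then be $I+o(w)$. But the holonomy along $\partial\B_w$ is a rotation of angle $\pi w$.
\end{proof}

\section{Some further applications}\label{sec_app}

\subsection{Density in second order Sobolev spaces}
Let $W^{2,p}_0(M)$ be the closure of $C^\infty_c(M)$ in $W^{2,p}(M)$. Weak Hessian cut-off functions give $W^{2,p}_0(M)=W^{2,p}(M)$ for all $p\in[1,\infty)$, \cite{GP,IRV}, so this equality holds in the setting of Corollary \ref{cor_cut}. For constant lower bounds on $\Ric$ and $\inj$ it was obtained in \cite{MMPV} from Calder\'on-Zygmund inequalities. Since Theorem \ref{th_dist} is pointwise, it is in fact enough to control the volume deficit in an integral sense.

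\begin{corollary}
Suppose that $\Ric\ge-(m-1)$ and that $\sup_{x\in M}\fint_{B_1(x)}\D^q<\infty$ for some $q>m/2$. Then $W^{2,p}_0(M)=W^{2,p}(M)$ for all $p\in[1,q]$.
\end{corollary}

\begin{proof}
We may assume that $M$ is non-compact. Here the constants may depend on all the data. Each unit ball contains a point $y$ with $\D(y)\le C$. At such a point, $\delta(y,t)\le1/2$ for some $t\in[c,1]$, with $c>0$ uniform. By the Bishop-Gromov theorem, the volumes of unit balls are thus bounded from below.

Let $f\in W^{2,p}(M)$ and $1/s=1/p-1/q$. Since $1/(2q)<1/m$, two applications of the local first order Sobolev inequality, \cite{HK}, first to $|\nabla f|$ and $f$ and then to $f$, give $\|f\|_{L^s(B_1(x))}\le C\|f\|_{W^{2,p}(B_3(x))}$. By H\"older's inequality and a covering with bounded overlap, $\D f\in L^p(M)$.

Let $H$ be given by Theorem \ref{th_dist} with $\lambda=1$, and let $\chi_n=1-\kappa(H/n)$, with $\kappa$ as in Section \ref{sec_cut}. Then $|\nabla\chi_n|\le C/n$ and $|\Hess\chi_n|\le C(1+\D)/n$. Hence $\chi_nf\to f$ in $W^{2,p}(M)$. Each $\chi_nf$ has compact support, and so belongs to $W^{2,p}_0(M)$ by mollification.
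\end{proof}

\subsection{The Omori-Yau principle for the Hessian and martingale completeness}
The next result removes the upper Ricci bound from the criteria of \cite[Section 8]{IRV}.

\begin{corollary}
Under the assumptions of Corollary \ref{cor_cut}, $M$ is martingale complete. Moreover, for each $u\in C^2(M)$ bounded from above there are points $x_n$ with
\[
u(x_n)\to\sup_Mu,\qquad|\nabla u|(x_n)\le\frac Cn,\qquad\Hess u(x_n)\le\frac Cn\,g.
\]
\end{corollary}

\begin{proof}
Let $\tilde H$ be the exhaustion function of Corollary \ref{cor_cut}, and let $x_n$ be a maximum point of $u-\tilde H/n$. This proves the second claim. By \cite[Proposition 5.37]{Emery}, a positive proper $C^2$ function with bounded gradient and with Hessian bounded from above forces martingale completeness.
\end{proof}

\subsection{The heat semigroup}

\begin{corollary}
If $\Ric\ge-(m-1)$, then for $f\in L^\infty(M)$ and $0<t\le1$,
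\[
|\Hess e^{t\Delta}f|(x)\le C(m)\left(\frac1t+\frac{\D(x)}{\sqrt t}\right)\|f\|_\infty.
\]
The term $\D(x)$ can be omitted if $\conj\ge\sqrt t$ on $M$.
\end{corollary}

\begin{proof}
The standard heat kernel bounds, \cite{LY,SC}, give $\sqrt t\,\|\nabla e^{t\Delta}f\|_\infty+t\|\Delta e^{t\Delta}f\|_\infty\le C\|f\|_\infty$. By the semigroup property, $\|\nabla\Delta e^{t\Delta}f\|_\infty\le Ct^{-3/2}\|f\|_\infty$. Now apply Theorem \ref{th_main}, or Theorem \ref{th_conj}, with $R=\sqrt t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. T. Anderson, J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992).

\bibitem{Besse} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{BS} D. Bianchi, A. G. Setti, \emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other applications}, Calc. Var. Partial Differential Equations 57 (2018).

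\bibitem{BMS} E. Bru\`e, A. Mondino, D. Semola, \emph{The metric measure boundary of spaces with lower Ricci curvature bounds}, Invent. Math. 233 (2023).

\bibitem{Buser} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{CC} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CG} J. Cheeger, M. Gromov, \emph{Chopping Riemannian manifolds}, in: Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991.

\bibitem{CJN} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{ChY} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{CTT} L.-J. Cheng, A. Thalmaier, J. Thompson, \emph{Quantitative $C^1$-estimates by Bismut formulae}, J. Math. Anal. Appl. 465 (2018).

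\bibitem{CY} S. Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{Colding} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem{DN} G. De Philippis, J. N\'u\~nez-Zimbr\'on, \emph{The behavior of harmonic functions at singular points of RCD spaces}, Manuscripta Math. 171 (2023).

\bibitem{Emery} M. \'Emery, \emph{Stochastic calculus in manifolds}, Springer, 1989.

\bibitem{GP} B. G\"uneysu, S. Pigola, \emph{The Calder\'on-Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015).

\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{HMRV} S. Honda, L. Mari, M. Rimoldi, G. Veronelli, \emph{Density and non-density of $C^\infty_c\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds}, Nonlinear Anal. 211 (2021).

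\bibitem{HZ} S. Honda, R. Zhang, \emph{Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.

\bibitem{Huang} S. Huang, \emph{A note on existence of exhaustion functions and its applications}, J. Geom. Anal. 29 (2019).

\bibitem{Huber} A. Huber, \emph{On the isoperimetric inequality on surfaces of variable Gaussian curvature}, Ann. of Math. 60 (1954).

\bibitem{IRV} D. Impera, M. Rimoldi, G. Veronelli, \emph{Density problems for second order Sobolev spaces and cut-off functions on manifolds with unbounded geometry}, Int. Math. Res. Not. (2021); arXiv:1810.02578.

\bibitem{IRV2} D. Impera, M. Rimoldi, G. Veronelli, \emph{Higher order distance-like functions and Sobolev spaces}, Adv. Math. 396 (2022).

\bibitem{KLP} V. Kapovitch, A. Lytchak, A. Petrunin, \emph{Metric-measure boundary and geodesic flow on Alexandrov spaces}, J. Eur. Math. Soc. 23 (2021).

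\bibitem{LS} P. Li, R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984).

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{MMPV} L. Marini, S. Meda, S. Pigola, G. Veronelli, \emph{$L^p$ gradient estimates and Calder\'on-Zygmund inequalities under Ricci lower bounds}, Rev. Mat. Iberoam. 40 (2024).

\bibitem{RV} M. Rimoldi, G. Veronelli, \emph{Extremals of Log Sobolev inequality on non-compact manifolds and Ricci soliton structures}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem{Taylor} M. Taylor, \emph{Anderson-Cheeger limits of smooth Riemannian manifolds, and other Gromov-Hausdorff limits}, J. Geom. Anal. 17 (2007).

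\bibitem{Wang} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006).

\end{thebibliography}

\end{document}
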